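# A classification-free proof of Akhiezer's theorem on spherical Stein manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akhiezer proved that a Stein manifold with an action of a connected compact Lie group is spherical if and only if it has an antiholomorphic involution preserving every orbit. The involution can be chosen equivariant with respect to a Weyl involution. We give a short proof of both statements that uses neither the classification of spherical subgroups nor a uniqueness theorem for spherical varieties. The main step is a count of roots in a plane.

## 1. Introduction

Let $K$ be a connected compact Lie group and $G=K^{\mathbb C}$. Fix a *Weyl involution* $\theta$ of $K$, that is, an involutive automorphism acting as inversion on a maximal torus $T$. Such an involution always exists. Let $\sigma$ be its extension to an antiholomorphic involution of $G$.

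A *Stein $K$-manifold* is a connected Stein manifold $X$ on which $K$ acts continuously by holomorphic transformations. It is *spherical* if the vector fields from a Borel subalgebra of $\mathfrak g=\operatorname{Lie}G$ span the tangent space at some point. A map $\mu:X\to X$ is *$\theta$-equivariant* if $\mu(kx)=\theta(k)\mu(x)$ for all $k\in K$ and $x\in X$.

The following statement combines Theorems 1.1 and 1.2 of [A1].

**Theorem (Akhiezer).** *For a Stein $K$-manifold $X$ the following are equivalent.*

(a) *$X$ is spherical.*

(b) *$X$ has a $\theta$-equivariant antiholomorphic involution $\mu$ with $\mu(x)\in Kx$ for all $x$.*

(c) *$X$ has an antiholomorphic involution $\mu$ with $\mu(x)\in Kx$ for all $x$.*

### Previous proofs

Faraut and Thomas [FT] showed that (c) makes $\mathcal O(X)$ multiplicity free. Akhiezer and Püttmann [AP] proved the theorem for $G$-homogeneous $X$. They also showed that, for spherical $X$, the orbit condition in (b) follows from equivariance.

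The difficulty is to construct $\mu$. In [A1] this is reduced to a vector bundle $G\times_MV$, with $M$ a reductive spherical subgroup. Two substantial ingredients are then used.

1. The theorem of Akhiezer and Vinberg [AV, Propositions 5.10 and 5.14] that some Weyl involution preserves $M$ and induces a Weyl involution of $M^\circ$. Its proof rests on Krämer's classification.
2. For disconnected $M$, a study of normalizers of spherical subgroups through homogeneous line bundles [A1, §4], applied to a generic stabilizer in $V$.

The survey [A2] treats connected $M$, still using the first ingredient, and refers to [A1] for the rest. Later work, notably [AC] and [BG], constructs real structures on much more general spherical varieties. It depends on the deep fact that spherical homogeneous spaces are determined by their combinatorial invariants, which is Losev's uniqueness theorem [Lo].

### What is new

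The theorem is not new. The contribution is to replace both ingredients by short direct arguments.

- The classification is replaced by one count in rank two (Lemma 2) and an application of Whitehead's lemma (Proposition 3).
- Disconnected groups are handled by passing to a finite cover and descending by Schur's lemma (Lemma 4(i)).

To my knowledge, every earlier proof uses either the classification or a uniqueness theorem for spherical varieties. No result of [A1], [AP], [AV] or [FT] is assumed below. The arguments borrowed from those papers are credited and written out.

### Results used

We use textbook material, including Serre's presentation of a semisimple Lie algebra and Whitehead's first lemma, and the following three structural facts. None of the three concerns involutions or depends on a classification. An algebraic subgroup $H\subset G$ is called *spherical* if it has an open orbit on the flag variety $G/B$, or equivalently if $B$ has an open orbit on $G/H$.

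**(I)** [AH, Theorem 2 and the paragraph preceding it.] A Stein $K$-manifold $X$ is spherical if and only if the $K$-module $\mathcal O(X)$ is multiplicity free. In that case $X$ is a $K$-invariant domain in an affine spherical $G$-variety $Y$ with $Y=G\cdot X$. In particular, $Y$ is smooth.

**(II)** [Lu, Corollary 2, p. 98.] A smooth affine $G$-variety whose invariant regular functions are constant is isomorphic to $G\times_MV$, for a reductive subgroup $M$ and an $M$-module $V$.

**(III)** [Br1], [V]; see [Kn] for a short proof. A spherical subgroup has finitely many orbits on $G/B$.

Facts (I) and (II) are also used in [A1]. We will use the following observation three times.

**(W)** If a compact torus acts linearly on a complex vector space, and $\nu$ is an antilinear self-map with $\nu(tv)=t^{-1}\nu(v)$, then $\nu$ preserves every weight space. Indeed, $\overline{\chi(t)}=\chi(t^{-1})$ for every character $\chi$.

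## 2. Counting roots

In §§2–3, $L\subset K$ is a closed connected subgroup such that $H=L^{\mathbb C}$ is spherical. We assume that a maximal torus $S$ of $L$ lies in $T$.

Let $\mathfrak h,\mathfrak s,\mathfrak t$ be the complexified Lie algebras of $L,S,T$. Let $\Phi$ be the root system of $(\mathfrak g,\mathfrak t)$, let $\Psi$ be that of $(\mathfrak h,\mathfrak s)$, and let $\Pi$ be a base of $\Psi$.

The first lemma is a numerical form of the known fact that sphericity passes to centralizers of subtori. For related uses of torus fixed points and of restriction of roots, see [Br2] and [R].

**Lemma 1.** *If a subspace $P\subset\mathfrak s^*$ is spanned by a subset of $\Psi$, then*
$$\#\{\beta\in\Phi:\ \beta|_{\mathfrak s}\in P\}\ \le\ 2\dim P+2\,\#(\Psi\cap P).$$

*Proof.* Let $A\subset S$ be the subtorus whose complexified Lie algebra $\mathfrak a$ is the annihilator of $P$. Choose $B\supset T$, and let $F\subset G/B$ be the orbit of the base point under the connected group $Z_G(A)$. Then $F$ is smooth, irreducible and fixed pointwise by $A$. The left side of the inequality equals $2\dim F$.

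By (III), some $H$-orbit $O$ contains a nonempty open subset of $F$. Pick $y$ in this subset. The surjection $\mathfrak h\to T_yO$ is $A$-equivariant, so it is surjective on $A$-invariants. It also kills $\mathfrak a$. Hence
$$\dim F\le\dim(T_yO)^A\le\dim\mathfrak h^A-\dim\mathfrak a=\dim P+\#(\Psi\cap P).\qquad\square$$

Taking $P=0$, we obtain:
$$\text{no root in }\Phi\text{ vanishes on }\mathfrak s.\tag{1}$$

Let $x\mapsto x^\dagger$ be the antilinear map of $\mathfrak g$ that equals $-1$ on $\operatorname{Lie}K$. It reverses brackets, maps $\mathfrak g_\beta$ to $\mathfrak g_{-\beta}$, preserves $\mathfrak h$, and commutes with $\sigma$ and $\operatorname{Ad}K$.

For each $\alpha\in\Pi$ choose a root vector $e_\alpha\in\mathfrak h$ and put $f_\alpha=e_\alpha^\dagger$. Scale $e_\alpha$ so that $h_\alpha=[e_\alpha,f_\alpha]$ is the coroot of $\alpha$. Decompose $e_\alpha$ into root vectors of $\mathfrak g$:
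$$e_\alpha=\sum_{\beta\in R_\alpha}u_\beta,\qquad 0\ne u_\beta\in\mathfrak g_\beta .$$
Every root in $R_\alpha$ restricts to $\alpha$, so the sets $R_\alpha\subset\Phi$ are disjoint.

For $\alpha\neq\gamma$ in $\Pi$ we have $[e_\alpha,f_\gamma]=0$. The next lemma shows that the terms of this bracket can cancel in only one way.

**Lemma 2.** *Let $\alpha\ne\gamma$ be in $\Pi$. Suppose that $[u_\beta,u_\delta^\dagger]\ne0$ for some $\beta\in R_\alpha$ and $\delta\in R_\gamma$. Then*
$$R_\alpha=\{\beta,\beta'\},\qquad R_\gamma=\{\delta,\delta'\},\qquad \beta'-\beta=\delta'-\delta\ne0,$$
*and*
$$[u_\beta,u_\delta^\dagger]=-[u_{\beta'},u_{\delta'}^\dagger],\qquad [u_\beta,u_{\delta'}^\dagger]=[u_{\beta'},u_\delta^\dagger]=0.\tag{2}$$

*Proof.* Since $[e_\alpha,f_\gamma]=0$, its expansion contains a second term of $\mathfrak t$-weight $\beta-\delta$. So there is another pair $(\beta',\delta')\in R_\alpha\times R_\gamma$ with $\beta'-\delta'=\beta-\delta$. Necessarily $\beta'\ne\beta$ and $\delta'\neq\delta$. Thus $\alpha$ and $\gamma$ have multiplicity at least $2$ as weights of $\mathfrak s$ on $\mathfrak g$. Moreover $\alpha-\gamma$ is a weight, with weight vector $[u_\beta,u_\delta^\dagger]$.

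Let $P$ be the plane spanned by $\alpha$ and $\gamma$, and put $r=\#(\Psi\cap P)$. The multiplicities of the weights of $\mathfrak s$ on $\mathfrak g$ are invariant under $-1$ and under the Weyl group of $H$. This gives two kinds of nonzero weights in $P$.

- Each of the $r$ roots in $\Psi\cap P$ is Weyl conjugate to $\alpha$ or $\gamma$. So each has multiplicity at least $2$.
- Let $w$ be the reflection in $\alpha$. Then $\pm(\alpha-\gamma)$ and $\pm w(\alpha-\gamma)$ are weights, and they are not in $\Psi$ because $\alpha-\gamma\notin\Psi$. These four weights are distinct, since $w(\alpha-\gamma)=-(n+1)\alpha-\gamma$ with $n=-\gamma(h_\alpha)\ge0$.

We have found at least $2r+4$ roots of $\mathfrak g$ whose restrictions lie in $P$. Lemma 1 allows no more. Therefore $\alpha$ and $\gamma$ have multiplicity exactly $2$, which gives the description of $R_\alpha$ and $R_\gamma$.

The four terms of $[e_\alpha,f_\gamma]=0$ have $\mathfrak t$-weights $\beta-\delta$ (twice) and $\beta-\delta\pm(\beta'-\beta)$. Separating these three weights gives (2). $\square$

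## 3. Making the subgroup real

**Proposition 3.** *There is $t\in T$ such that $tHt^{-1}$ is $\sigma$-stable.*

We will rotate all the $u_\beta$ simultaneously to $\sigma$-fixed vectors. This would be immediate if the roots in $\bigcup R_\alpha$ were linearly independent, but that fails for $\mathrm{SO}_4\subset \mathrm{SL}_4$. Lemma 2 lets us carry out the rotation through homomorphisms, and rigidity then shows that it is inner.

*Proof.* **Choice of phases.** By (W), $\sigma$ preserves each line $\mathfrak g_\beta$. Since $\sigma^2=1$, there are real numbers $\varphi_\beta$, determined modulo $2\pi$, such that
$$\sigma(u_\beta)=e^{i\varphi_\beta}u_\beta,\qquad \sigma(u_\beta^\dagger)=e^{-i\varphi_\beta}u_\beta^\dagger .$$
Order the root lattice of $\Phi$ lexicographically. Whenever $R_\alpha$ consists of exactly two roots $\beta<\beta'$, choose the representatives so that $0\le\varphi_{\beta'}-\varphi_\beta<2\pi$. Choose all other representatives arbitrarily.

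In the situation of Lemma 2 we then have an equality of real numbers
$$\varphi_\beta-\varphi_\delta=\varphi_{\beta'}-\varphi_{\delta'}.\tag{3}$$
To see this, exchange the two pairs if necessary so that $\beta<\beta'$. Then also $\delta<\delta'$. Applying $\sigma$ to the first relation in (2) shows that $\varphi_{\beta'}-\varphi_\beta$ and $\varphi_{\delta'}-\varphi_\delta$ are congruent modulo $2\pi$. Both lie in $[0,2\pi)$, so they are equal.

**A deformation.** For $\varepsilon\in\mathbb R$ put
$$e_\alpha(\varepsilon)=\sum_{\beta\in R_\alpha}e^{i\varepsilon\varphi_\beta}u_\beta,\qquad f_\alpha(\varepsilon)=e_\alpha(\varepsilon)^\dagger .$$
These vectors have $\mathfrak s$-weights $\alpha$ and $-\alpha$. Moreover,
$$[e_\alpha(\varepsilon),f_\gamma(\varepsilon)]=\sum_{\beta\in R_\alpha,\ \delta\in R_\gamma}e^{i\varepsilon(\varphi_\beta-\varphi_\delta)}[u_\beta,u_\delta^\dagger]=\begin{cases}h_\alpha,&\alpha=\gamma,\\ 0,&\alpha\ne\gamma.\end{cases}$$
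Indeed, for $\alpha=\gamma$ the terms with $\beta\ne\delta$ vanish, because $\beta-\delta$ is not a root by (1). So the sum does not depend on $\varepsilon$. For $\alpha\ne\gamma$, either every term vanishes, or (2) and (3) apply.

The remaining Serre relations follow. For $\alpha\neq\gamma$, the vector $f_\gamma(\varepsilon)$ is a highest weight vector of weight $n=-\gamma(h_\alpha)$ for the $\mathfrak{sl}_2$-triple $e_\alpha(\varepsilon),h_\alpha,f_\alpha(\varepsilon)$. As $\mathfrak g$ is finite-dimensional, $(\operatorname{ad}f_\alpha(\varepsilon))^{n+1}f_\gamma(\varepsilon)=0$. Applying $\dagger$ gives the same relation for the $e$'s.

By Serre's theorem, the assignments $e_\alpha\mapsto e_\alpha(\varepsilon)$, $f_\alpha\mapsto f_\alpha(\varepsilon)$, $h_\alpha\mapsto h_\alpha$ define homomorphisms
$$\rho_\varepsilon:[\mathfrak h,\mathfrak h]\to\mathfrak g .$$
They depend smoothly on $\varepsilon$, and $\rho_0$ is the inclusion.

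**Rigidity.** The derivative $D$ of $\rho_\varepsilon$ at $\varepsilon=0$ satisfies $D[x,y]=[Dx,y]+[x,Dy]$. By Whitehead's lemma, $H^1([\mathfrak h,\mathfrak h],\mathfrak g)=0$. So there is $z\in\mathfrak g$ with
$$[z,e_\alpha]=De_\alpha=\sum_{\beta\in R_\alpha}i\varphi_\beta u_\beta\qquad(\alpha\in\Pi).$$
Both $e_\alpha$ and the right side have $\mathfrak s$-weight $\alpha$. We may therefore replace $z$ by its component of $\mathfrak s$-weight zero, which lies in $\mathfrak t$ by (1). Then $\beta(z)=i\varphi_\beta$ for all $\beta\in\bigcup R_\alpha$. These values are imaginary, so they do not change if we replace $z$ by its first component in $\mathfrak t=\operatorname{Lie}T\oplus i\operatorname{Lie}T$.

Put $t=\exp(z/2)\in T$. Each vector $\operatorname{Ad}(t)u_\beta=e^{i\varphi_\beta/2}u_\beta$ is fixed by $\sigma$. Hence so are $\operatorname{Ad}(t)e_\alpha$ and $\operatorname{Ad}(t)f_\alpha$. Together with the $\sigma$-stable subalgebra $\mathfrak s$, they generate $\operatorname{Ad}(t)\mathfrak h$. Since $H$ is connected, $tHt^{-1}$ is $\sigma$-stable. $\square$

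## 4. Involutions and holomorphic functions

In this section $X$ is a Stein $K$-manifold and $\mu$ is an antiholomorphic involution of $X$. Define an antilinear involution of $\mathcal O(X)$ by $Jf=\overline{f\circ\mu}$.

The letters $E,E'$ denote finite-dimensional irreducible $K$-submodules of $\mathcal O(X)$. The sum of all such submodules is the algebra of $K$-finite functions. It is dense in $\mathcal O(X)$, so it separates the points of $X$.

Lemma 4(i) is the descent step that replaces [A1, §4]. Lemma 4(ii) is due to [AP] and Lemma 5 to [FT]. Their proofs follow [AP].

**Lemma 4.** *Suppose that $X$ is spherical and $\mu$ is $\theta$-equivariant.*

(i) *If $a$ is a holomorphic automorphism of $X$ of finite order commuting with $K$, then $\mu a\mu=a^{-1}$.*

(ii) *$\mu(x)\in Kx$ for all $x\in X$.*

*Proof.* We have $J(k\cdot f)=\theta(k)\cdot Jf$. So $JE$ is a $K$-submodule, and by (W) it has the same character as $E$. By (I), $\mathcal O(X)$ is multiplicity free. Hence $JE=E$ for every $E$.

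(i) The operator $a^*f=f\circ a$ preserves $E$ by multiplicity freeness. By Schur's lemma it acts on $E$ as a scalar $\chi$, which is a root of unity. For $f\in E$ we get
$$f\circ\mu a\mu=Ja^*Jf=\bar\chi f=f\circ a^{-1}.$$
These functions separate points, so $\mu a\mu=a^{-1}$.

(ii) An invariant Hermitian norm on $E$ is unique up to a positive factor. So $\|Jf\|=c\|f\|$ on $E$ for some $c>0$, and $J^2=1$ gives $c=1$. Thus $J$ takes an orthonormal basis $(f_j)$ of $E$ to another orthonormal basis. The function $p_E=\sum_j|f_j|^2$ does not depend on the orthonormal basis, so $p_E\circ\mu=p_E$.

Let $f\in E$ and $g\in E'$. By Schur orthogonality, the $K$-average of $f\bar g$ is zero if $E\ne E'$, and is a multiple of $p_E$ if $E=E'$. In both cases it takes the same value at $x$ and at $\mu(x)$.

By Stone–Weierstrass, the products $f\bar g$ span a dense subspace of the continuous functions on the compact set $Kx\cup K\mu(x)$. So every $K$-invariant continuous function on this set takes the same value at $x$ and at $\mu(x)$. Hence the two orbits coincide. $\square$

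**Lemma 5.** *If $\mu(x)\in Kx$ for all $x\in X$, then $\mathcal O(X)$ is multiplicity free.*

*Proof.* Suppose $E\cong E'$. Choose bases $(f_j)$ of $E$ and $(f_j')$ of $E'$ in which $K$ acts by the same unitary matrices. The function $\sum_jf_j\overline{f'_j}$ is $K$-invariant, hence $\mu$-invariant. This says that
$$\sum_j f_j(x)\,\overline{f'_j(y)}=\sum_j (Jf'_j)(x)\,\overline{(Jf_j)(y)}$$
whenever $x=y$. Both sides are holomorphic in $x$ and antiholomorphic in $y$, and $X$ is connected. So the identity holds for all $x$ and $y$.

As $y$ varies, the left sides span $E$ and the right sides span $JE'$. Hence $E=JE'$. The same argument for the pair $(E',E')$ gives $E'=JE'$. Therefore $E=E'$. $\square$

## 5. Proof of the theorem

The implication (b)⇒(c) is trivial, and (c)⇒(a) follows from Lemma 5 and (I). It remains to prove (a)⇒(b). Let $X$ be spherical.

**Step 1: the model.** By (I) and (II), $X$ is a $K$-invariant domain in a smooth affine spherical variety $Y=G\times_MV$. Put $H=M^\circ$. A Borel subgroup has an open orbit on $Y$, hence on its image $G/M$, hence on the finite cover $G/H$. So $H$ is spherical.

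Conjugating $M$, and transporting the module $V$, does not change the $G$-variety $Y$. We may therefore assume that $M\cap K$ is a maximal compact subgroup of $M$, and that a maximal torus $S$ of $L=(M\cap K)^\circ$ lies in $T$. Conjugation by $T$ preserves these properties. By Proposition 3 we may also assume that $\sigma(H)=H$.

**Step 2: the fibre.** There is an antilinear involution $\nu$ of $V$ with
$$\nu(hv)=\sigma(h)\nu(v)\qquad(h\in H,\ v\in V).\tag{4}$$
This is standard (compare [A1, Theorem 3.1]), and we recall the proof. By complete reducibility we may assume that $V$ is irreducible under $H$. Let $h\in H$ act on the conjugate space $\overline V$ through $\sigma(h)$. This is a holomorphic representation. It has the same character on $S$ as $V$, because $\sigma$ inverts $S$. As $H$ is connected, it is isomorphic to $V$.

So there is an antilinear bijection $\nu$ satisfying (4). By (W), $\nu$ preserves the highest weight line, and after rescaling it fixes a highest weight vector. Then $\nu^2=1$ by Schur's lemma.

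**Step 3: a finite cover.** Let $\widetilde Y=G\times_HV$. By (4), the formula
$$\tilde\mu[g,v]=[\sigma(g),\nu(v)]$$
defines a $\theta$-equivariant antiholomorphic involution of $\widetilde Y$. This is the formula of [A1] and [A2], used here only for the connected group $H$.

The finite group $\Gamma=M/H$ acts freely on $\widetilde Y$ by $m\cdot[g,v]=[gm^{-1},mv]$. This action commutes with $G$, and its quotient is $Y$. The variety $\widetilde Y$ is smooth, connected and affine. It is spherical because it is a finite equivariant cover of $Y$.

**Step 4: descent and restriction.** Lemma 4(i), applied to $\widetilde Y$, gives $\tilde\mu a=a^{-1}\tilde\mu$ for all $a\in\Gamma$. Hence $\tilde\mu$ descends to a $\theta$-equivariant antiholomorphic involution $\mu$ of $Y$. By Lemma 4(ii), applied to $Y$, this involution preserves every $K$-orbit. In particular it preserves $X$, and $\mu|_X$ satisfies (b). $\blacksquare$

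**Remark.** The involution $\mu$ of $Y$ is $\sigma$-equivariant and fixes the point $[1,0]$, whose stabilizer is $M$. Hence $\sigma(M)=M$. So $\theta$ preserves $M\cap K$ and inverts its maximal torus $S$. Every reductive spherical subgroup arises in this way, with $V=0$. The argument therefore also proves, without classification, the theorem of Akhiezer and Vinberg on which the original proof relied.
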